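\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{theorem}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Regularity of tensor products via hyperplane sections]{The Castelnuovo-Mumford regularity of tensor products via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caviglia's theorem that finitely generated graded modules over a polynomial ring $R$ with $\dim\tor_1^R(M,N)\leq 1$ satisfy $\reg(M\otimes_R N)\leq\reg(M)+\reg(N)$. We obtain $M\otimes_R N$ from the tensor product over the ground field by a sequence of hyperplane sections, none of which raises the regularity. The proof uses no $\tor_i$ with $i\geq 2$. It needs neither Auslander's rigidity theorem nor a regularity estimate for complexes with homology.
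\end{abstract}
\subjclass{Primary 13D45, 13D02}
\keywords{Castelnuovo-Mumford regularity, tensor product, reduction to the diagonal}
\maketitle

\section{Introduction}

Let $K$ be any field, and let $M$ and $N$ be finitely generated graded modules over the standard graded ring $R=K[X_1,\dots,X_n]$. Examples of Sturmfels \cite{St} and of Conca and Herzog \cite{CH} show that Castelnuovo-Mumford regularity is not subadditive on products. It becomes so under hypotheses on dimension. For a homogeneous ideal $I$ with $\dim R/I\leq 1$, the bound $\reg(I^r)\leq r\reg(I)$ is due to Chandler \cite{Ch} and to Geramita, Gimigliano and Pitteloud \cite{GGP}, and the bound $\reg(IM)\leq\reg(I)+\reg(M)$ is due to Conca and Herzog \cite{CH}. Sidman \cite{Si} obtained $\reg(IJ)\leq\reg(I)+\reg(J)$ when $\dim R/(I+J)\leq1$. Caviglia \cite[Corollary 3.4]{Ca} unified these results by proving that
\[
\dim\tor_1^R(M,N)\leq 1\quad\Longrightarrow\quad \reg(M\otimes_R N)\leq\reg(M)+\reg(N).
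\]
The purpose of this paper is to give a simpler proof of this theorem.

The proofs known to us have two stages. First, the rigidity of $\tor$, due to Auslander \cite{Au}, extends the hypothesis from $\tor_1$ to every $\tor_i$ with $i\geq 1$. Then one bounds the regularity of the zeroth homology of a complex whose other homology is small, a technique that goes back to Gruson, Lazarsfeld and Peskine \cite{GLP}. Caviglia \cite{Ca}, following Sidman, and later Nguyen \cite[Section 6]{Ng} do this by an induction along the complex, with a different partial regularity at each step. Eisenbud, Huneke and Ulrich \cite{EHU} and Chardin \cite{Cha} use spectral sequences. These methods also give results that we do not address, such as bounds for the higher $\tor$ modules.

We replace both stages by the observation that the theorem follows from its easy special case $N=R/(l)$, where $l$ is a linear form. In Section 2 we check this case with two exact sequences. In Section 3 we show that the hypothesis on $\tor_1$ allows us to repeat it, so that $l$ may be replaced by any ideal of linear forms. The theorem is the case of the ideal of the diagonal, acting on $M\otimes_K N$.

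The ingredients are classical. Reduction to the diagonal is taken from Serre \cite[Chapter V]{Se}, and cutting by general hyperplanes through the diagonal is the idea of the intersection algorithm of St\"uckrad and Vogel \cite{SV}. Our use of Nakayama's lemma is borrowed from the Koszul criterion for regular sequences \cite[Section 1.6]{BH}. The diagonal and Nakayama's lemma also underlie the proof of rigidity for rings containing a field (see \cite[Section 1]{Cha}). What appears to be new is that, once the hyperplanes are general, they give the regularity bound directly, and the second stage above is no longer needed.

\section{Generalities}

All modules whose regularity or dimension we consider are finitely generated and graded. We write $R_+=(X_1,\dots,X_n)$ and $H^j(P)=H^j_{R_+}(P)$. The zero module has dimension and regularity $-\infty$.

\begin{definition}
An $R$-module $P$ is \emph{$m$-regular} if $H^j(P)_d=0$ for all $j\geq 0$ and all $d>m-j$. The infimum of such $m$ is $\reg(P)$.
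\end{definition}

\begin{remark}\label{facts}
We use the following textbook facts.
\begin{enumerate}
\item $H^j(P)=0$ for $j>\dim P$ (Grothendieck; see \cite[Sections 3.5 and 3.6]{BH}).
\item $P$ is $m$-regular if and only if it has a graded free resolution whose $i$-th module is generated in degrees at most $m+i$ for every $i$ (\cite{EG}; see \cite[Theorem 4.3.1]{BH}).
\item If $L\subset R$ is an ideal generated by linear forms, then an $R/L$-module has the same local cohomology over $R$ as over $R/L$. In particular it has the same regularity over both rings.
\item Extending the field $K$ commutes with $\otimes$ and $\tor$, and preserves dimension and regularity.
\end{enumerate}
\end{remark}

The next lemma is familiar when $0:_P l$ has finite length, see \cite[Proposition 1.2]{CH}, and the usual argument also works in dimension one. Finer results of this type are in \cite{Ng}.

\begin{lemma}\label{one}
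Let $P$ be an $m$-regular $R$-module and let $l$ be a linear form with $\dim(0:_P l)\leq 1$. Then $P/lP$ is $m$-regular.
\end{lemma}

\begin{proof}
Set $Z=0:_P l$, and fix $j\geq0$ and $d>m-j$. The short exact sequences
\[
0\to Z(-1)\to P(-1)\xrightarrow{\;l\;} lP\to 0
\qquad\text{and}\qquad
0\to lP\to P\to P/lP\to 0
\]
give exact sequences
\begin{gather*}
H^{j+1}(P)_{d-1}\longrightarrow H^{j+1}(lP)_d\longrightarrow H^{j+2}(Z)_{d-1},\\
H^{j}(P)_{d}\longrightarrow H^{j}(P/lP)_d\longrightarrow H^{j+1}(lP)_{d}.
\end{gather*}
Both terms on the left vanish because $P$ is $m$-regular, and $H^{j+2}(Z)=0$ because $\dim Z\leq 1$. Hence $H^{j+1}(lP)_d=0$, and then $H^j(P/lP)_d=0$.
\end{proof}

\section{Regularity of linear sections and tensor products}

We first pass from one linear form to several.

\begin{proposition}\label{many}
Assume that $K$ is infinite. Let $P$ be an $m$-regular $R$-module, and let $L$ be an ideal generated by linear forms with $\dim\tor_1^R(P,R/L)\leq 1$. Then $P/LP$ is $m$-regular.
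\end{proposition}

\begin{proof}
Let $V$ be the space of linear forms in $L$. We choose a basis $l_1,\dots,l_c$ of $V$ one element at a time, writing
\[
L_i=(l_1,\dots,l_i),\qquad P_i=P/L_iP,\qquad T_i=\tor_1^R(P,R/L_i),
\]
with $L_0=0$. Take $l_i\in V$ outside the span of $l_1,\dots,l_{i-1}$ and outside every associated prime of $P_{i-1}$ that does not contain $L$. This is possible since $K$ is infinite and we are avoiding finitely many proper subspaces of $V$.

By Lemma \ref{one}, applied to $P_0,\dots,P_{c-1}$ in turn, it is enough to show that each $Z_i=0:_{P_{i-1}}l_i$ has dimension at most one. The long exact sequence of $\tor^R(P,-)$ for
\[
0\to (R/L_{i-1})(-1)\xrightarrow{\;l_i\;}R/L_{i-1}\to R/L_i\to 0
\]
gives, for $1\leq i\leq c$, an exact sequence
\begin{equation}\label{key}
0\to T_{i-1}/l_iT_{i-1}\to T_i\to Z_i(-1)\to 0.
\end{equation}

Let $\pp$ be an associated prime of $Z_i$. Then $\pp$ is associated to $P_{i-1}$ and contains $l_i$, so $\pp\supseteq L$ by the choice of $l_i$. The surjection in \eqref{key} shows that $(T_i)_\pp\neq0$. Since every $l_k$ lies in $\pp$, Nakayama's lemma and the injection in \eqref{key} show that $(T_{k-1})_\pp\neq 0$ implies $(T_k)_\pp\neq0$. Therefore $(T_c)_\pp\neq0$. As $T_c=\tor_1^R(P,R/L)$, we get $\dim R/\pp\leq 1$. Thus $\dim Z_i\leq 1$.
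\end{proof}

\subsection{The bound for the tensor product}
It remains to apply Proposition \ref{many} to the diagonal.

\begin{theorem}[Caviglia]\label{main}
Let $K$ be any field, and let $M$ and $N$ be finitely generated graded $R$-modules with $\dim\tor_1^R(M,N)\leq 1$. If $M$ is $m$-regular and $N$ is $s$-regular, then $M\otimes_RN$ is $(m+s)$-regular. That is,
\[
\reg(M\otimes_RN)\leq\reg(M)+\reg(N).
\]
\end{theorem}

\begin{proof}
By Remark \ref{facts}(4) we may assume that $K$ is infinite. Set
\begin{gather*}
S=R\otimes_KR=K[X_1,\dots,X_n,Y_1,\dots,Y_n],\\
L=(X_1-Y_1,\dots,X_n-Y_n),\qquad P=M\otimes_KN,
\end{gather*}
so that $S/L=R$. Let $\mathbb F$ and $\mathbb G$ be graded free resolutions of $M$ and $N$ as in Remark \ref{facts}(2). Since $\otimes_K$ is exact, $\mathbb F\otimes_K\mathbb G$ is a graded free resolution of $P$ over $S$. Its $k$-th module $\bigoplus_{i+j=k}F_i\otimes_KG_j$ is generated in degrees at most $m+s+k$. Hence $P$ is $(m+s)$-regular.

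For $R$-modules $A$ and $B$, reducing $A\otimes_KB$ modulo $L$ imposes exactly the relations $X_ia\otimes b=a\otimes X_ib$, and so yields $A\otimes_RB$. It follows that
\[
P/LP=M\otimes_RN\qquad\text{and}\qquad
\tor_1^S(P,S/L)=H_1(\mathbb F\otimes_R\mathbb G)=\tor_1^R(M,N).
\]
By Proposition \ref{many}, applied over $S$, the module $M\otimes_RN$ is $(m+s)$-regular over $S$. By Remark \ref{facts}(3) it is $(m+s)$-regular over $R$.
\end{proof}

\subsection{Products of ideals and modules}
For completeness we recall how the earlier results follow, as in \cite[Theorem 3.5]{Ca}.

\begin{corollary}\label{IM}
If $I$ is a homogeneous ideal with $\dim\tor_1^R(M,R/I)\leq1$, then $\reg(IM)\leq\reg(I)+\reg(M)$.
\end{corollary}

\begin{proof}
We may assume that $M\neq0$ and $0\neq I\neq R$. Then $\reg(I)\geq1$, and $R/I$ is $(\reg(I)-1)$-regular by Remark \ref{facts}(2). Put $t=\reg(I)+\reg(M)$. Theorem \ref{main} shows that $M/IM$ is $(t-1)$-regular. So for $d>t-j$ both ends of the exact sequence
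\[
H^{j-1}(M/IM)_d\longrightarrow H^j(IM)_d\longrightarrow H^j(M)_d
\]
are zero.
\end{proof}

\begin{remark}
The module $\tor_1^R(M,R/I)$ is killed by $I$, so Corollary \ref{IM} contains the bound of Conca and Herzog, and by induction the bound for powers. For $M=J$, the module $\tor_1^R(J,R/I)\cong\tor_2^R(R/J,R/I)$ is killed by $I+J$, which gives Sidman's bound.
\end{remark}

\end{document}
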